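\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\KL}{KL}

\title{Pseudolikelihood Behaves Like a Likelihood:\\ Single-Sample Estimation in Tensor Ising Models at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
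Tensor Ising models describe binary data on a network whose nodes interact in groups. They are usually fitted to a single sample by maximum pseudolikelihood. Existing guarantees at low temperature either treat one or two parameters under a spectral condition, or treat many parameters under a bound on absolute row sums that excludes mean-field spin glasses. We prove that, under the spectral condition alone, a fixed power of the pseudolikelihood ratio has expectation at most one, as a likelihood ratio does. This holds for interactions of any fixed order, at any temperature, and with arbitrary external fields. We give three consequences. First, the error of maximum pseudolikelihood over an arbitrary class of such models is controlled by the metric entropy of the class. Second, in logistic regression on $N$ dependent observations, with $k$ interaction tensors and an $s$-sparse coefficient vector in $\R^d$, a convex program estimates all parameters with squared error $O((k+s\log d)/N)$, the rate for independent data. Third, the inverse temperature is estimated at rate $F_N^{-1/2}$, where $F_N$ is the log-partition function. This locates the estimation threshold of every tensor Ising model without external field that satisfies the spectral condition.
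\end{abstract}

\section{Introduction}

Binary outcomes recorded at the nodes of a social or spatial network are seldom independent, and often the network can be observed only once. A standard model for such data is the tensor Ising model on $\cC_N:=\{-1,1\}^N$,
\begin{equation}\label{model}
\p_H(x)=\frac{e^{H(x)}}{2^NZ(H)},\qquad H(x)=\sum_{S\subseteq[N],\,|S|\le p}c_S(H)\prod_{i\in S}x_i .
\end{equation}
The linear terms of the Hamiltonian $H$ carry external fields or covariates, and the other terms carry pairwise and peer-group effects. Since $Z(H)$ is intractable, one usually maximizes Besag's pseudolikelihood \cite{besag},
\[
L(H|X):=\prod_{i=1}^N\p_H\big(X_i\,\big|\,(X_j)_{j\ne i}\big).
\]
The basic question is how much of the theory of maximum likelihood for $N$ independent observations carries over to the maximum pseudolikelihood (MPL) estimate computed from one sample $X$. The literature gives two kinds of answers.

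The first kind assumes only that the interactions have bounded operator norm. Chatterjee \cite{chatterjee} proved $\sqrt N$-consistency for the inverse temperature when $p=2$ and $\log Z$ has order $N$, and Bhattacharya and Mukherjee \cite{BM} obtained other rates. The thesis of Mukherjee \cite[Chapter 3]{thesis}, in joint work with Son and Bhattacharya, extended Chatterjee's theorem to tensors, including the $p$-spin Sherrington--Kirkpatrick (SK) model. Chen, Sen and Wu \cite{CSW} estimated temperature and field jointly in $2$-spin glasses. These results rest on a second-moment bound for the score, and they concern one or two parameters.

The second kind allows many parameters. Chapter 4 of \cite{thesis} treats the dependent logistic regression model of \cite{DDP} at high temperature, with bounded sparsity. Dagan, Daskalakis, Dikkala and Kandiros \cite{DDDK} bounded the error over any class of interaction matrices by its metric entropy. They condition on subsets of spins until Dobrushin's condition holds, a method later applied to regression \cite{KDDGD,MNHBM}; see \cite{MB} for recent work on regression under tensor dependence. The conditioning requires bounded absolute row sums. So do the joint estimation results in \cite{GM,DDP2,MSW} and the limit theorems in \cite{deb}. In the $p$-spin SK model the row sums have order $N^{(p-1)/2}$. Given many samples, \cite{DKY} allows a bounded operator norm instead, but assumes a modified log-Sobolev inequality, which fails when Glauber dynamics mixes slowly.

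Likelihood theory has no such division, because a likelihood ratio has mean one. Markov's inequality and a union bound then control an entire class of models. Pseudolikelihood is not a probability density, and its ratio can have exponentially large mean. We show that a fixed power repairs this. If $H$ and $H'$ have degree at most $p$ and interactions of operator norm at most $K$, then
\begin{equation}\label{informal}
\E_H\left[\left(\frac{L(H'|X)}{L(H|X)}\right)^{\eta}\right]\le1,\qquad \eta=\eta(p,K)>0 .
\end{equation}
No mixing or concentration property of $\p_H$ is assumed, and there is no error term. A stronger form of \eqref{informal} (Theorem \ref{main}) gives:
\begin{itemize}
\item metric entropy bounds and oracle inequalities for arbitrary classes of tensor Ising models, including spin glasses at every temperature (Theorem \ref{classes});
\item the classical rate in high-dimensional logistic regression with dependent observations, with the dependence and regression parameters estimated jointly (Theorem \ref{regression});
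\item the exact threshold for estimating the inverse temperature (Theorem \ref{threshold}).
\end{itemize}

\section{Main Results}

We identify a function $f$ on $\cC_N$ with its multilinear extension, and write $\partial_i$ for its partial derivatives and $\partial_S:=\prod_{i\in S}\partial_i$. Thus $\partial_if$ does not depend on $x_i$. If $x^{(i)}$ denotes $x$ with coordinate $i$ flipped, then $\Delta_if(x):=f(x^{(i)})-f(x)=-2x_i\partial_if(x)$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$ and $K$ and may change from line to line.

\subsection{The Pseudolikelihood Ratio Inequality}

\begin{definition}
Let $[f]:=\max_{x\in\cC_N}\|\nabla^2f(x)\|$. For $p\ge2$ and $K>0$, let $\cH(p,K)$ be the set of Hamiltonians $H$ of degree at most $p$ with $[H]\le K$.
\end{definition}

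For $p=2$ this is Chatterjee's condition. For a $p$-tensor, $\nabla^2H(x)$ is a constant multiple of the local interaction matrix of \cite{thesis}, and the uniform bound is the condition verified in the examples there. It follows from bounded row sums. It places no restriction on the linear part of $H$, and lowering the temperature only increases $K$.

Let $\pi_m(\sigma):=e^{\sigma m}/(2\cosh m)$ for $\sigma=\pm1$, and let $h^2(P,Q):=\sum_\sigma(\sqrt{P(\sigma)}-\sqrt{Q(\sigma)})^2$. Given the true Hamiltonian $H$ and a competitor $H'$, put
\[
G:=H'-H,\qquad m_i:=\partial_iH,\qquad g_i:=\partial_iG .
\]
The conditional laws of spin $i$ in the two models are $P_i:=\pi_{m_i}$ and $Q_i:=\pi_{m_i+g_i}$. Define three functions of the sample:
\[
\Lambda(H'):=\log\frac{L(H'|X)}{L(H|X)},\quad D(H'):=\sum_{i=1}^Nh^2(P_i,Q_i),\quad
I(H'):=\sum_{|S|\ge2}(\partial_SG)^2\prod_{i\in S}\sech^2m_i .
\]
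Here $D$ measures the error in the conditional probabilities. The quantity $I$ measures the error in the interactions, discounting spins that are frozen by a large local field.

\begin{thm}\label{main}
For every $p\ge2$ and $K>0$ there are $\eta,\kappa>0$, depending only on $p$ and $K$, such that for all $N$ and all $H,H'\in\cH(p,K)$,
\begin{equation}\label{eq:main}
\E_H\exp\Big\{\eta\Big(\Lambda(H')+\tfrac1{16}D(H')\Big)\Big\}\le\E_H\,e^{-\kappa I(H')}\le1 .
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:3}. We tilt $\p_H$ by a smoothed version of the exponential in \eqref{eq:main} and show that the tilted measure again has a bounded Hessian. By the Gibbs variational principle, it then suffices to estimate a mean under the tilted measure. This needs only second-moment inequalities, which are available at all temperatures. The main one is a reverse Poincar\'e inequality for polynomials.

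A first consequence is an exponential tail bound for the score $\mathcal S(G):=\sum_ig_i(X_i-\tanh m_i)$.

\begin{cor}\label{score}
If $H,G\in\cH(p,K)$, $0<\tau\le1$ and $t>0$, then
\[
\p_H\Big(\mathcal S(G)>\frac\tau2|\nabla G(X)|^2+\frac{Ct}{\tau}\Big)\le e^{-t}.
\]
\end{cor}

\begin{proof}
Since $(\log\cosh)''\le1$, we have $\Lambda(H+\tau G)\ge\tau\mathcal S(G)-\tau^2|\nabla G|^2/2$. Apply Theorem \ref{main} in $\cH(p,2K)$ and Markov's inequality.
\end{proof}

\begin{rem}
The exponent must depend on both $p$ and $K$. Take $H=0$. If $H'=x_1\cdots x_N/N$, then $[H']\le1$ and $\E e^{\eta\Lambda}\to\cosh\eta>1$. If $H'=-\frac KN\sum_{i<j}x_ix_j$, then $\Lambda$ converges in law to $K-(K+K^2/2)\chi_1^2$, which forces $\eta=O(\log K/K)$ as $K\to\infty$.

We do not track constants, but for $p=2$ the bound by $1$ in \eqref{eq:main} holds with $\eta=\eta(2,1)/(72K^2)$ for $K>1$. Indeed, by \cite{RS}, any $k$ symmetric zero-diagonal contractions admit a common partition into at most $18k\eps^{-2}$ blocks on which their largest eigenvalues are below $\eps$. Apply this to $\pm\nabla^2H/K$ and $\pm\nabla^2H'/K$ with $\eps=1/K$. Then use Theorem \ref{main} on each block given the remaining spins, and combine the blocks by H\"older's inequality.
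\end{rem}

\subsection{Applications}

\subsubsection{Arbitrary Classes of Models}

For $\cG\subseteq\cH(p,K)$, let $\cN(\cG)$ be the least size of a subset of $\cG$ that approximates every element of $\cG$ to within $1$, uniformly on $\cC_N$. Write $\|G\|_F^2:=\sum_{|S|=p}c_S(G)^2$. We say that $H$ has \emph{field level} $M\ge0$ if
\begin{equation}\label{level}
\p_H\big(|m_i(X)|>M\text{ for all }i\in E\big)\le(4p)^{-|E|}\quad\text{for every }E\subseteq[N].
\end{equation}
This holds in particular when all local fields are bounded by $M$.

\begin{thm}\label{classes}
Let $\cG\subseteq\cH(p,K)$, $H\in\cH(p,K)$, $X\sim\p_H$ and $t\ge1$.
\begin{enumerate}
\item[(1)] Suppose $H\in\cG$. With probability at least $1-e^{-t}$, every $\hat H\in\cG$ with $L(\hat H|X)\ge L(H|X)$, and hence every MPL estimate, satisfies
\[
D(\hat H)\le C\big(\log\cN(\cG)+t\big).
\]
\item[(2)] If in addition $H$ has field level $M$, then with probability at least $1-e^{-t}$ every such $\hat H$ satisfies
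\[
\|\hat H-H\|_F^2\le Ce^{2pM}\big(\log\cN(\cG)+t\big).
\]
\item[(3)] Suppose $\cG$ is countable, and need not contain $H$. Let $\sum_{H'\in\cG}e^{-\omega(H')}\le1$, and let $\hat H$ maximize $\log L(H'|X)-\omega(H')/\eta$ over $\cG$. For each $H_0\in\cG$, with probability at least $1-2e^{-t}$,
\[
D(\hat H)\le C\big(|\nabla(H_0-H)(X)|^2+\omega(H_0)+t\big).
\]
\end{enumerate}
\end{thm}

For $p=2$ and bounded row sums, part (2) recovers \cite[Theorem 1]{DDDK} without its additive $\log\log N$, although \cite{DDDK} has an explicit constant. Part (3) is the analogue of the resolvability bound of Barron and Cover \cite{BC,zhang}. Suppose, for example, that a class has a net of size $e^{\mathcal E(\eps)}$ at distance $\eps$ in the seminorm $\max_x|\nabla\cdot|/\sqrt N$. Maximizing over this net gives $D/N=O_P(\eps^2+(1+\mathcal E(\eps))/N)$, the usual nonparametric rate for independent data.

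\subsubsection{High-Dimensional Logistic Regression with Dependent Observations}

Let $T_1,\dots,T_k$ be known homogeneous multilinear polynomials, whose degrees lie in $\{2,\dots,p\}$ and may differ. Put $T_\beta:=\sum_a\beta_aT_a$. For a design matrix $\mathbf Z\in\R^{N\times d}$, consider
\[
H_{\beta,\theta}(x):=T_\beta(x)+x^\top\mathbf Z\theta,\qquad(\beta,\theta)\in\R^k\times\R^d,
\]
and the convex program
\begin{equation}\label{lasso}
(\hat\beta,\hat\theta)\in\operatorname*{argmin}_{\beta',\theta'}\Big\{-\frac1N\log L(H_{\beta',\theta'}|X)+\lambda\|\theta'\|_1\Big\}.
\end{equation}
We make the following assumptions for some $A\ge1$.
\begin{itemize}
\item \textbf{Assumption 1.} For every unit $b\in\R^k$, $[T_b]\le A$ and $\sum_Sc_S(T_b)^2\ge N/A$.
\item \textbf{Assumption 2.} If $|u|\le1$ and $\|u\|_1^2\log(d+3)\le N/A$, then $|\mathbf Zu|\le A\sqrt N$. If also $|u|\ge1/2$, then $\|\mathbf Zu\|_1\ge N/A$.
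\item \textbf{Assumption 3.} $|\beta|\le A$, $|\mathbf Z\theta|\le A\sqrt N$, and $\theta$ has at most $s$ nonzero entries.
\end{itemize}
Assumption 2 is a condition of restricted eigenvalue type. For large $A$ it holds with high probability when the rows of $\mathbf Z$ are independent, isotropic and sub-Gaussian, by standard deviation and contraction inequalities \cite{vershynin}. The lower bound in Assumption 1 cannot simply be omitted, since joint estimation is impossible in the Curie--Weiss model \cite{GM}.

\begin{thm}\label{regression}
Suppose Assumptions 1--3 hold. There are $C_0,C,c>0$, depending only on $p$ and $A$, with the following properties.
\begin{enumerate}
\item[(1)] Let $t\ge\log(d+3)$, $\lambda=C_0\sqrt{t/N}$ and $k+(s+1)t\le cN$. With probability at least $1-3e^{-t}$, \eqref{lasso} has a solution, and every solution satisfies
\[
|\hat\beta-\beta|^2+|\hat\theta-\theta|^2\le C\,\frac{k+(s+1)t}{N}.
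\]
\item[(2)] Let $k\le N$. Even if $\theta$ is known, the maximal mean squared error of any estimator of $\beta$, over any ball of radius $r\le1$ in $\R^k$, is at least $cr^2k/N$.
\end{enumerate}
\end{thm}

For $s\ge1$ and $t=\log(d+3)$ the squared error has order $(k+s\log(d+3))/N$. By part (2), the first term is optimal near every temperature. The second is the usual rate in independent sparse logistic regression.

The closest earlier result \cite{MNHBM} has $p=2$, $k=1$ and bounded row sums. It attains this rate when $\beta$ is known, or when the covariate vectors have bounded Euclidean norm. Its general joint bound requires $d=o(N)$ and grows exponentially in $s$. Mixed orders, spin glass tensors and orders above three are posed as further directions for joint estimation in \cite{MSW}. Theorem \ref{regression} covers all three under Assumption 1.

\subsubsection{The $p$-Spin Sherrington--Kirkpatrick Model}

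A $q$-spin SK Hamiltonian is $N^{(1-q)/2}\sum_{|S|=q}\gamma_S\prod_{i\in S}x_i$, with independent standard Gaussians $\gamma_S$.

\begin{cor}\label{sk}
Fix $p\ge2$ and $B>0$. The following hold with probability tending to one over the Gaussians, with constants depending only on $p$ and $B$.
\begin{enumerate}
\item[(1)] Any $k\le N$ independent SK Hamiltonians, of degrees in $\{2,\dots,p\}$, satisfy Assumption 1.
\item[(2)] Let $T$ be a $p$-spin SK Hamiltonian and $H=\beta T+\sum_ih_ix_i$, with deterministic $|\beta|,|h_i|\le B$. Then $[H]\le C$, and $H$ has field level $C\sqrt{\log N}$.
\end{enumerate}
\end{cor}

Thus up to $cN$ parameters of a spin glass can be estimated at the optimal rate from one configuration, however deep in the glassy phase. Moreover, Theorem \ref{classes}(2) applies with $e^{2pM}=N^{o(1)}$.

\begin{rem}
A collection of $\ell$ independent samples is one sample from a model on $N\ell$ spins with the same $p$, $K$ and field level. Take $\cG$ to consist of the $\ell$-fold copies of homogeneous elements of $\cH(2,K)$. Then Theorem \ref{classes}(2) estimates the SK coupling matrix with squared Frobenius error $N^{2+o(1)}\log(2\ell)/\ell$ at every fixed temperature. In \cite{DKY} this rate is obtained at high temperature. Polynomial sample bounds at low temperature are due to \cite{CK}, whose proof also uses tail bounds on the local fields.
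\end{rem}

\subsubsection{The Estimation Threshold}

Let $T$ be homogeneous of degree $p$, put $F_N(\beta):=\log Z(\beta T)$, and let $\hat\beta_N$ maximize $L(bT|X)$ over $b\in\R$.

\begin{thm}\label{threshold}
Suppose $\beta>0$, $[\beta T]\le K$ and $X\sim\p_{\beta T}$. If $1\le t\le cF_N(\beta)$, then with probability at least $1-4e^{-t}$,
\[
|\hat\beta_N-\beta|\le C\beta\sqrt{t/F_N(\beta)}.
\]
Consequently, for a sequence $T=T_N$ with $\sup_N[T_N]<\infty$, put $\beta^*:=\inf\{\beta>0:F_N(\beta)\to\infty\}$. The MPL estimate is consistent at every $\beta>\beta^*$, while no estimator is consistent at two distinct points of $[0,\beta^*)$.
\end{thm}

In \cite{thesis} the threshold is determined for hypergraph block models. For $p=2$, the rate $F_N^{-1/2}$ appears in \cite{BM} under additional hypotheses, and in \cite{DDDK} under bounded row sums with an extra $\log\log N$.

\subsection{Organization}

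Section \ref{sec:3} proves Theorem \ref{main}. Sections \ref{sec:4}--\ref{sec:7} prove the applications in the order stated. Two elementary lemmas are proved in the Appendix.

\section{Proof of Theorem \ref{main}}\label{sec:3}

We state four lemmas, deduce the theorem, and then prove the lemmas. We use the following facts about operator norms without comment. A matrix dominated entrywise in absolute value by a nonnegative matrix has no larger norm. A symmetric nonnegative matrix has norm at most its largest row sum; hence $\|(J_{ij}^2)\|\le\|J\|^2$ for symmetric $J$. Deleting the diagonal at most doubles the norm.

Put $\|f\|_*:=\max_x|\nabla f(x)|+[f]$. The gradient of $\partial_if$ is a row of $\nabla^2f$, and its Hessian is half the difference of two values of $\nabla^2f$. Therefore
\begin{equation}\label{row}
\|\partial_if\|_*\le2[f].
\end{equation}

Following a standard device in likelihood theory \cite{BiMa,vdG}, we replace $Q_i$ by $(P_i+Q_i)/2$. Define
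\[
\phi(a,b):=\log\frac{\pi_a(1)+\pi_{a+b}(1)}{2\pi_a(1)}+\frac{h^2(\pi_a,\pi_{a+b})}{32},\qquad z_j:=x_j(m_j,g_j),\qquad\Phi:=\sum_{j}\phi(z_j).
\]
Since $\pi_{\sigma m}(1)=\pi_m(\sigma)$, the AM--GM inequality gives
\begin{equation}\label{amgm}
\Phi\ge\tfrac12\big(\Lambda(H')+\tfrac1{16}D(H')\big).
\end{equation}
The first lemma shows that tilting by $\Phi$ preserves the spectral condition.

\begin{lem}\label{hess}
$[\Phi]\le C$.
\end{lem}

For any function $U$ on $\cC_N$, of any degree, put $t_j:=\tanh\partial_jU$, $v_j:=1-t_j^2$, $v_S:=\prod_{j\in S}v_j$, and
\[
\cL f:=\sum_j(x_j-t_j)\partial_jf,\qquad\Gamma(f):=\sum_{S\neq\emptyset}v_S(\partial_Sf)^2 .
\]

\begin{lem}[Reverse Poincar\'e inequality]\label{bern}
Let $[U]\le B$ and $\deg f\le p$. With $C=C(p,B)$:
\begin{enumerate}
\item[(1)] $\E_U\Gamma(f)\le C\,\E_Uf^2$.
\item[(2)] If $w>0$ and $\|f\|_*,\|\log w\|_*\le B$, then $\E_U\big[w\{(\cL f)^2+\Gamma(f)\}\big]\le C\,\E_U[w\tanh^2f]$.
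\end{enumerate}
\end{lem}

The other two lemmas concern a single spin. Their estimates are uniform in the size of the fields.

\begin{lem}\label{taylor}
The derivatives of $\phi$ of orders one to four are bounded. Let $P=\pi_a$, $Q=\pi_{a+b}$, $\delta=h(P,Q)$, $y=P(-1)$, $y'=Q(-1)$ and $\vartheta=\frac{Q(1)-P(1)}{Q(1)+P(1)}$. Then the partial derivatives at $(a,b)$ satisfy $|\phi_a|\le C\delta$ and $|\phi_b-y|\le C(\delta+|\vartheta|)$. For $|s|,|t|\le B$,
\[
\phi(a+s,b+t)-\phi(a,b)=s\phi_a+t\phi_b+O_B\big(s^2\delta+(|s|+|t|)|t|\sqrt{y'}\big).
\]
\end{lem}

\begin{lem}\label{onesite}
For $m,g,u\in\R$ and $\eps>0$, let $P=\pi_m$, $\delta=h(P,\pi_{m+g})$, $\xi(\sigma)=\phi(\sigma m,\sigma g)$, and let $\nu(\sigma)\propto P(\sigma)e^{\eps\xi(\sigma)+\sigma u}$ be a probability measure on $\{-1,1\}$. Put
\[
\rho:=\frac{\cosh g}{2\cosh m\cosh(m+g)},\qquad w=w(m,g,u):=\frac{\rho\cosh2u}{1+\rho\cosh2u}.
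\]
There are absolute constants $\eps_0\in(0,1/2]$ and $C$ such that, for $\eps\le\eps_0$,
\begin{gather}
\E_\nu\xi\le-\delta^2/64+Cwu^2,\label{os1}\\
h^2(\nu,P)+w\tanh^2g\le C(\delta^2+wu^2),\qquad\sech^2m\le8w.\label{os2}
\end{gather}
\end{lem}

\noindent\textbf{\textit{Completing the Proof of Theorem \ref{main}.}}
Let $U:=H+\eps\Phi$, where $0<\eps\le\eps_0$ will be chosen below. Until then, no constant depends on $\eps$. By Lemma \ref{hess}, $[U]\le C$. The symbols $t_j,v_j,\cL,\Gamma$ refer to this $U$. Put
\[
r_i:=\sum_{j\ne i}\partial_i\{\phi(z_j)\},\qquad u_i:=\eps r_i,\qquad w_i:=w(m_i,g_i,u_i)\le1 .
\]
These functions do not depend on $x_i$. The conditional law $\nu_i$ of spin $i$ under $\p_U$ is the measure in Lemma \ref{onesite} with parameters $(m_i,g_i,u_i)$. Write $\delta_i:=h(P_i,Q_i)$, $\chi_i:=h(\nu_i,P_i)$, and
\[
\cD:=\sum_i\E_U\delta_i^2,\qquad\cW:=\sum_i\E_U[w_iu_i^2].
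\]
The main step is to show that $\cW$ is a small fraction of $\cD$.

\medskip\noindent\textit{Step 1: Two second-moment bounds.}
We have $r_i=\partial_i\Phi-\frac12\{\phi(m_i,g_i)-\phi(-m_i,-g_i)\}$. By \eqref{row}, Lemma \ref{hess} and the chain rule (Lemma \ref{chain}), the seminorms $\|m_i\|_*$, $\|g_i\|_*$ and $\|u_i\|_*$ are at most $C$. The function $\log w(m,g,u)$ has bounded first and second derivatives, so $\|\log w_i\|_*\le C$ as well. Lemma \ref{bern}(2) with $f=g_i$, followed by \eqref{os2}, gives
\begin{equation}\label{b1}
\sum_i\E_U\big[w_i\{(\cL g_i)^2+\Gamma(g_i)\}\big]\le C(\cD+\cW).
\end{equation}
Let $y_j,y_j',\vartheta_j$ be the quantities of Lemma \ref{taylor} at the point $z_j$, and put $e_j:=\delta_j+\chi_j+|\vartheta_j|$. Since $|\vartheta_j|\le1$ and $\nu_j\le2P_j+2(\sqrt{\nu_j}-\sqrt{P_j})^2$,
\[
\E_{\nu_j}\vartheta_j^2\le2\sum_\sigma\frac{(P_j(\sigma)-Q_j(\sigma))^2}{P_j(\sigma)+Q_j(\sigma)}+2\chi_j^2\le4\delta_j^2+2\chi_j^2 .
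\]
Hence \eqref{os2} also gives
\begin{equation}\label{b2}
\sum_j\E_Ue_j^2\le C(\cD+\cW).
\end{equation}

\noindent\textit{Step 2: Expanding $r_i$.}
Let $\tilde y_j:=\nu_j(-x_j)$. Then
\[
x_j-t_j=2x_j\tilde y_j,\qquad|y_j-\tilde y_j|\le\chi_j,\qquad\sqrt{y_j'}\le\sqrt{\tilde y_j}+e_j .
\]
Write $H_{ij},G_{ij}$ for the entries of the Hessians at $x$. Flipping $x_i$ moves $z_j$, for $j\ne i$, by $-2x_ix_j(H_{ij},G_{ij})$. So Lemma \ref{taylor} yields
\[
r_i=\sum_jx_j\{H_{ij}\phi_a(z_j)+G_{ij}\phi_b(z_j)\}+O\Big(\sum_j(H_{ij}^2+G_{ij}^2)e_j+\sum_j(|H_{ij}|+|G_{ij}|)|G_{ij}|\sqrt{\tilde y_j}\Big).
\]
Here $\phi_a(z_j)$ and $\phi_b(z_j)-\tilde y_j$ are $O(e_j)$ and do not depend on $i$. Using the operator norm bounds, and Cauchy--Schwarz for the last sum, we get
\begin{equation}\label{ri}
|r_i|\le\tfrac12|\cL g_i|+C\Big(\sum_jG_{ij}^2\tilde y_j\Big)^{1/2}+R_i,\qquad\text{where }\sum_iR_i^2\le C\sum_je_j^2 .
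\end{equation}
Now $G_{ij}$ does not depend on $x_j$, flipping $x_j$ changes $w_i$ by a bounded factor, and $\E_{\nu_j}\tilde y_j=v_j/2$. Thus $\sum_j\E_U[w_iG_{ij}^2\tilde y_j]\le C\,\E_U[w_i\Gamma(g_i)]$. Combining \eqref{b1}, \eqref{b2} and \eqref{ri},
\[
\cW=\eps^2\sum_i\E_U[w_ir_i^2]\le C\eps^2(\cD+\cW).
\]
For small $\eps$ this gives $\cW\le C\eps^2\cD$. In view of \eqref{os1}, we can therefore fix $\eps=\eps(p,K)$ so that
\begin{equation}\label{mean}
\cW\le\cD\qquad\text{and}\qquad\E_U\Phi\le-\cD/64+C\cW\le-\cD/128 .
\end{equation}

\noindent\textit{Step 3: The variational principle.}
Comparing $P_j$ and $\nu_j$ at the less likely value of $\nu_j$ gives $\sech^2m_j\le4v_j+8\chi_j^2$. Together with \eqref{os2}, this shows that for $i\in S$ and $2\le|S|\le p$,
\[
\prod_{j\in S}\sech^2m_j\le C\Big(w_iv_{S\setminus\{i\}}+\sum_{j\in S}\chi_j^2\Big).
\]
By Lemma \ref{poly}(2) applied to $g_j$,
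\begin{equation}\label{site}
\sum_{S\ni j,\,|S|\ge2}(\partial_SG)^2\le C[G]^2\quad\text{for every $j$ and every }x.
\end{equation}
It follows that $I(H')\le C\sum_iw_i\Gamma(g_i)+C\sum_j\chi_j^2$. By \eqref{b1}, \eqref{b2} and \eqref{mean}, $\E_UI(H')\le C\cD$, and so $\eps\E_U\Phi\le-\kappa\E_UI(H')$ for some $\kappa=\kappa(p,K)>0$. The Gibbs variational principle now gives
\[
\log\E_He^{\eps\Phi}=\eps\E_U\Phi-\KL(\p_U\|\p_H)\le-\kappa\E_UI(H')-\KL(\p_U\|\p_H)\le\log\E_He^{-\kappa I(H')}.
\]
By \eqref{amgm}, the theorem follows with $\eta=\eps/2$. \qed

\subsection{Proof of Lemma \ref{hess}}

Fix $x$, and define vectors in $\R^2$ by
\[
a_{ij}:=-2x_ix_j\,\partial_i\partial_j(H,G),\qquad b_{ijl}:=4x_ix_jx_l\,\partial_i\partial_j\partial_l(H,G).
\]
These arrays are symmetric and vanish when two indices agree. Every matrix with entries
\begin{equation}\label{good}
\alpha_i\cdot a_{ij}+O(|a_{ij}|^2),\qquad|\alpha_i|\le C,
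\end{equation}
has bounded norm. We must bound the matrix with off-diagonal entries $\Delta_i\Delta_l\Phi=4x_ix_l\partial_i\partial_l\Phi$.

The summand $j=i$ of $\Phi$ contributes $\{\phi(-z_i-a_{il})-\phi(-z_i)\}-\{\phi(z_i+a_{il})-\phi(z_i)\}$. This has the form \eqref{good}, and the summand $j=l$ contributes its transpose. The remaining summands contribute
\begin{equation}\label{rest}
\sum_j\big\{\phi(z_j+a_{ij}+a_{lj}+b_{ijl})-\phi(z_j+a_{ij})-\phi(z_j+a_{lj})+\phi(z_j)\big\}.
\end{equation}
We may sum over all $j$ here, because the braces vanish for $j\in\{i,l\}$.

Write $\phi',\phi''$ for the gradient and Hessian of $\phi$. By Lemma \ref{taylor}, both $\psi=\phi'$ and $\psi=\phi''$ satisfy $\psi(z+a+a')=\psi(z+a)+\psi(z+a')-\psi(z)+O(|a||a'|)$. The $j$th term of \eqref{rest} equals
\[
\int_0^1\!\!\int_0^1a_{ij}^\top\phi''(z_j+sa_{ij}+ta_{lj})a_{lj}\,ds\,dt+\phi'(z_j+a_{ij}+a_{lj})\cdot b_{ijl}+O(|b_{ijl}|^2).
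\]
With $\zeta_{ij}:=\phi'(z_j+a_{ij})-\phi'(z_j)$, it therefore equals
\begin{multline*}
\zeta_{ij}\cdot a_{lj}+a_{ij}\cdot\zeta_{lj}-a_{ij}^\top\phi''(z_j)a_{lj}\\
+\phi'(z_j)\cdot b_{ijl}+(\zeta_{ij}+\zeta_{lj})\cdot b_{ijl}+O\big(|a_{ij}|^2|a_{lj}|^2+|b_{ijl}|^2\big).
\end{multline*}
We sum over $j$ and bound each resulting matrix in $(i,l)$.

Each coordinate of $(\zeta_{ij})$ is the transpose of a matrix of the form \eqref{good}. So the first three terms give products of matrices of bounded norm, and so does $|a_{ij}|^2|a_{lj}|^2$. By Lemma \ref{poly}(3), the matrix $\sum_j\phi'(z_j)\cdot b_{ijl}$ has bounded norm, and $\sum_j|b_{ijl}|^2$ has bounded row sums. Finally, $|\zeta_{ij}|\le C|a_{ij}|$, so for unit vectors $\alpha,\alpha'\in\R^N$ the same lemma gives
\[
\Big|\sum_{i,j,l}\alpha_i\alpha_l'\,\zeta_{ij}\cdot b_{ijl}\Big|^2\le\Big(\sum_{i,j}\alpha_i^2|\zeta_{ij}|^2\Big)\Big(\sum_{i,j}\Big|\sum_l\alpha_l'b_{ijl}\Big|^2\Big)\le C.
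\]
The term with $\zeta_{lj}\cdot b_{ijl}$ is the transpose of this one. \qed

\subsection{Proof of Lemma \ref{bern}}

Write $\E=\E_U$, $Y_i:=x_i-t_i$ and $J_{ij}:=\partial_i\partial_jU$. Conditioning on the other spins gives
\begin{equation}\label{ibp}
\E[Y_i\psi]=\E[v_i\partial_i\psi]\quad\text{for every function }\psi .
\end{equation}
We use repeatedly that a bounded shift of its argument changes $\sech^2$ by a bounded factor. In particular,
\[
v_i(x^{(j)})\le Cv_i(x),\qquad|\partial_jv_i|\le Cv_i|J_{ij}|,\qquad\partial_it_j=v_j\{J_{ij}+O(J_{ij}^2)\}.
\]

We begin with a weighted form of Chatterjee's second-moment estimate \cite{chatterjee}. With $f_i:=\partial_if$ and $f_{ij}:=\partial_i\partial_jf$, we claim that
\begin{equation}\label{div}
\E(\cL f)^2\le C\,\E\Big[\sum_iv_if_i^2+\sum_{i,j}v_iv_jf_{ij}^2\Big].
\end{equation}
The diagonal terms in $\E(\sum_iY_if_i)^2$ sum to $\sum_i\E[v_if_i^2]$. For $i\ne j$ we have
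\[
\partial_i(f_jY_j)=f_{ij}Y_j-(f_j-2x_if_{ij})\partial_it_j .
\]
Two applications of \eqref{ibp} then give
\begin{align*}
\E[Y_if_iY_jf_j]&=\E[v_jf_{ij}\,\partial_j(v_if_i)]-\E[v_if_i(f_j-2x_if_{ij})\partial_it_j]\\
&=-\E[v_if_iJ_{ij}v_jf_j]+O\Big(\E\big[v_iv_j\big(f_{ij}^2+J_{ij}^2(f_i^2+f_j^2)\big)\big]\Big).
\end{align*}
Summing over $i\neq j$ proves \eqref{div}, since $\|J\|\le B$ and $\sum_jJ_{ij}^2\le B^2$.

\medskip\noindent\textit{Proof of} (1): We use induction on the degree, simultaneously for all $B$. The case of degree zero is trivial. By \eqref{row} and Lemma \ref{chain}, $\|\log v_i\|_*\le C$. So $U+\log v_i$ has a bounded Hessian, and its conditional variances are within constant factors of the $v_j$. The induction hypothesis for $f_i$ under this Hamiltonian gives $\E[v_i\Gamma(f_i)]\le C\,\E[v_if_i^2]$. Summing over $i$, we obtain $\E\Gamma(f)\le C\mathcal E$, where $\mathcal E:=\sum_i\E[v_if_i^2]$. By \eqref{ibp} and \eqref{div},
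\[
\mathcal E=\E[f\,\cL f]\le(\E f^2)^{1/2}(C\mathcal E)^{1/2}.
\]
Hence $\mathcal E\le C\,\E f^2$, which completes the induction.

\medskip\noindent\textit{Proof of} (2): Let $\cL'$ be the operator associated with $U+\log w$. Then
\[
|\cL f-\cL'f|\le C\sum_jv_j|\partial_j\log w||f_j|\le C\,\Gamma(f)^{1/2}.
\]
So \eqref{div} for $U+\log w$ gives $\E[w(\cL f)^2]\le C\,\E[w\Gamma(f)]$. Next, Lemma \ref{chain} lets us apply part (1) to $U+\log w+\log\sech^2f$, whose conditional variances are again comparable to the $v_j$. This gives
\[
\E[w\,\Gamma(f)\sech^2f]\le C\,\E[wf^2\sech^2f]\le C\,\E[w\tanh^2f].
\]
Also $\Gamma(f)\le C$ pointwise by Lemma \ref{poly}(2), so $\E[w\,\Gamma(f)\tanh^2f]\le C\,\E[w\tanh^2f]$. Adding the last two bounds completes the proof. \qed

\subsection{Proof of Lemma \ref{taylor}}

Let $\ell$ be the logarithmic term of $\phi$. Direct differentiation gives
\[
\ell_a=(1+\vartheta)(y'-y),\quad\ell_b=(1+\vartheta)y',\quad\vartheta_a=(1-\vartheta^2)(y'-y),\quad\vartheta_b=(1-\vartheta^2)y',
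\]
as well as $y_a=-2y(1-y)$ and $y'_a=y'_b=-2y'(1-y')$. All derivatives of $\ell$ are thus polynomials in $\vartheta,y,y'$, and so are bounded. Since $|y-y'|\le\delta$, we also get
\[
\ell_a,\ \ell_{aa}=O(\delta),\qquad\ell_b-y=O(\delta+|\vartheta|),\qquad\ell_{ab},\ \ell_{bb}=O(y').
\]
Next put $q(a):=(\sqrt{\pi_a(1)},\sqrt{\pi_a(-1)})$, so that $\delta^2=|q(a+b)-q(a)|^2=2-2\,q(a)\cdot q(a+b)$. We have $\dot q=q_1q_2(q_2,-q_1)$. Hence every derivative of $q$ is a polynomial in $q$ that is divisible by $q_2$, and in particular is a Lipschitz function of $q$. It follows that $\delta^2$ has bounded derivatives, and that
\[
(\delta^2)_a,\ (\delta^2)_{aa}=O(\delta^2),\qquad(\delta^2)_b=O(\delta),\qquad(\delta^2)_{ab},\ (\delta^2)_{bb}=O(\sqrt{y'}).
\]
The first of these bounds shows that a bounded shift in $a$ changes $\delta$ by a bounded factor. The same holds for $y'$ under bounded shifts in either variable. The expansion now follows from Taylor's theorem, moving first from $(a,b)$ to $(a+s,b)$ and then to $(a+s,b+t)$. \qed

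\subsection{Proof of Lemma \ref{onesite}}

All constants here are absolute. By symmetry assume $m\ge0$. Put $Q=\pi_{m+g}$ and $\bar P=(P+Q)/2$. Then
\[
\rho=P(1)Q(-1)+P(-1)Q(1),\qquad|P(1)-Q(1)|=\rho|\tanh g| .
\]
Since $P(1)\ge1/2$, we have $P(-1)\le\rho\le1$, $\bar P(-1)\asymp\rho$ and $\bar P(1)\asymp1$. Consequently
\[
\delta^2\asymp\sum_\sigma\frac{(P(\sigma)-Q(\sigma))^2}{\bar P(\sigma)}\asymp\rho\tanh^2g,\qquad\sech^2m\le4\rho\le8w .
\]
Note also that $\xi=\log(\bar P/P)+\delta^2/32\ge-\log2$.

\medskip\noindent\textit{Case 1: $|u|\le1$.} Here $w\asymp\rho$, so $w\tanh^2g\le C\delta^2$. We have $\delta^2/16\le h^2(P,\bar P)\le\delta^2$. Using $\log x\le2(\sqrt x-1)$,
\[
\E_P\xi\le-h^2(P,\bar P)+\delta^2/32\le-\delta^2/32 .
\]
The function $\psi:=e^{\xi/2}-1$ satisfies $\|\psi\|_{L^2(P)}\le C\delta$. Since $\xi\ge-\log2$ and $\eps\le1/2$, we have $|\xi|\le C|\psi|$ and $|e^{\eps\xi}-1|\le C\eps|\psi|$. Furthermore $\pi_{m+u}/P\le e^2$, and
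\[
\|\pi_{m+u}/P-1\|_{L^2(P)}=|\tanh(m+u)-\tanh m|\cosh m\le C\sqrt w\,|u| .
\]
Now $\nu=\pi_{m+u}e^{\eps\xi}/Z$ for a constant $Z$ with $Z\ge1/2$ and $|Z-1|\le C\eps\delta$. Therefore
\[
h(\nu,P)\le\|\nu/P-1\|_{L^2(P)}\le C(\sqrt w\,|u|+\eps\delta),
\]
which proves \eqref{os2}. By Cauchy--Schwarz, $\E_\nu\xi\le-\delta^2/32+C\delta(\sqrt w\,|u|+\eps\delta)$. This gives \eqref{os1} if $\eps_0$ is small enough.

\medskip\noindent\textit{Case 2: $|u|>1$.} Put $\alpha:=\rho e^{2|u|}$, so that $w\asymp\min(1,\alpha)$ and $\delta^2\le C\rho\le Cw$. Let $R:=\bar P(-1)/P(-1)\ge1/2$. Then $\xi(1)\le C\rho$, $\xi(-1)\le\log(4R)$, and
\[
\nu(-1)\le\frac{\nu(-1)}{\nu(1)}\le CP(-1)R^{1/2}e^{2|u|}\le C\alpha R^{-1/2}.
\]
Hence $h^2(\nu,P)\le2\nu(-1)+2P(-1)\le Cw$, and \eqref{os2} follows.

The same bound gives $\nu(-1)\log(4R)\le C\alpha$. This product is also at most $C|u|$. That is clear if $R\le e^{8|u|}$, and otherwise $\nu(-1)\le CR^{-1/4}$. Thus $\E_\nu\xi\le C\min(\alpha,|u|)\le Cwu^2$. Since $\delta^2\le Cwu^2$, this proves \eqref{os1}. \qed

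\section{Proof of Theorem \ref{classes}}\label{sec:4}

\noindent\textit{Proof of} (1): Take a net of size $\cN=\cN(\cG)$. By Theorem \ref{main} and a union bound, with probability at least $1-e^{-t}$,
\[
\Lambda(H')+D(H')/16\le(\log\cN+t)/\eta\quad\text{for all $H'$ in the net.}
\]
Choose $H'$ in the net within uniform distance $1$ of $\hat H$. By Lemma \ref{poly}(1), $\sum_i|\partial_i(\hat H-H')|\le2p^2$. Each summand of $\Lambda$ and $D$ is Lipschitz in $g_i$, so these quantities differ at $\hat H$ and $H'$ by at most $C$. Since $\Lambda(\hat H)\ge0$, the claim follows.

\medskip\noindent\textit{Proof of} (2): Fix $H'$. Put $\alpha_i:=\sum_{S\ni i,|S|=p}c_S(G)^2$, so that $\sum_i\alpha_i=p\|G\|_F^2$. By \eqref{site} we may decrease $\kappa$ so that $\kappa\alpha_i\le1$. With $\kappa':=\kappa e^{-2pM}$,
\[
\kappa I(H')\ge\kappa'\|G\|_F^2-\kappa'\sum_i\alpha_i\mathbf 1\{|m_i|>M\}.
\]
Expanding the product below and using \eqref{level},
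\[
\E_H\prod_i\big(1+(e^{\kappa'\alpha_i}-1)\mathbf 1\{|m_i|>M\}\big)\le\prod_i\Big(1+\frac{2\kappa'\alpha_i}{4p}\Big)\le e^{\kappa'\|G\|_F^2/2}.
\]
So Theorem \ref{main} gives $\E_He^{\eta\Lambda(H')}\le e^{-\kappa'\|G\|_F^2/2}$. With probability at least $1-e^{-t}$, every $H'$ in the net therefore satisfies
\[
\eta\Lambda(H')+\kappa'\|H'-H\|_F^2/2\le\log\cN+t .
\]
The net point nearest to $\hat H$ has $\Lambda(H')\ge-C$, and $\|H'-\hat H\|_F\le1$ by Parseval's identity. This proves (2).

\medskip\noindent\textit{Proof of} (3): With probability at least $1-e^{-t}$, we have $\Lambda(H')+D(H')/16\le(\omega(H')+t)/\eta$ for all $H'\in\cG$. By the definition of $\hat H$,
\[
D(\hat H)/16\le-\Lambda(H_0)+(\omega(H_0)+t)/\eta .
\]
For $G=H_0-H$ we have $-\Lambda(H_0)\le\mathcal S(-G)+|\nabla G|^2/2$. Corollary \ref{score}, with $\tau=1$ and $2K$ in place of $K$, completes the proof. \qed

\section{Proof of Theorem \ref{regression}}\label{sec:5}

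In this section constants depend on $p$ and $A$. Put $H=H_{\beta,\theta}$ and $n:=k+(s+1)t$. The Hessian bound extends to $[-1,1]^N$ by multilinearity, and $T_b$ and $\nabla T_b$ vanish at the origin. Hence, for all $x$,
\begin{equation}\label{grad}
|\nabla T_b(x)|\le A\sqrt N|b|,\qquad|T_b(x)|\le AN|b|,\qquad\sum_im_i(x)^2\le CN .
\end{equation}
We also record a consequence of \eqref{site}. For any $G$ of degree at most $p$ and any $M>0$, discarding the sets $S$ that meet $\{i:|m_i|>M\}$ gives
\begin{equation}\label{Ilow}
I(H+G)\ge e^{-2pM}\Big(\sum_{|S|\ge2}(\partial_SG)^2-\frac{C[G]^2}{M^2}\sum_im_i^2\Big).
\end{equation}

\subsection{The First Order Condition}

Apply Corollary \ref{score} to $G=\pm x^\top\mathbf Z\mathbf e_j$, for each coordinate vector $\mathbf e_j$, with $\tau=\sqrt{t/N}$ and tail level $t+\log(2d)$. Apply it also to $G=T_b$, for $b$ in a $\frac12$-net of the unit sphere, with $\tau=\sqrt{(k+t)/N}$ and tail level $t+k\log5$. For a suitable $C_0$, with probability at least $1-2e^{-t}$,
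\[
\mathcal S(H_{b,u})\le C\sqrt{N(k+t)}\,|b|+N\lambda\|u\|_1/2\quad\text{for all }(b,u).
\]
Let $g=\nabla H_{b,u}(X)$, and define
\[
\mathcal B(b,u):=\sum_i\{\log\cosh(m_i+g_i)-\log\cosh m_i-g_i\tanh m_i\}\ge0 .
\]
We have $\|\theta+u\|_1-\|\theta\|_1\ge\|u\|_1-2\sqrt s\,|u|$. So $N$ times the increase of the objective in \eqref{lasso}, from $(\beta,\theta)$ to $(\beta+b,\theta+u)$, is at least
\begin{equation}\label{basic}
\mathcal B(b,u)-C_1\sqrt{Nn}\,|(b,u)|+N\lambda\|u\|_1/2 .
\end{equation}
For $(b,u)\ne0$, this is positive unless the direction of $(b,u)$ belongs to
\[
\mathcal V:=\big\{(b,u):|(b,u)|=1,\ \|u\|_1\le R\big\},\qquad R:=(2C_1/C_0)\sqrt{n/t}.
\]

\subsection{The Second Order Condition}

We claim that if $n/N$ is small enough, then with probability at least $1-e^{-t}$,
\begin{equation}\label{l1}
\|\nabla H_{b,u}(X)\|_1\ge cN\quad\text{for all }(b,u)\in\mathcal V.
\end{equation}
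Assumption 2 applies throughout $\mathcal V$, because $R^2\log(d+3)\le Cn$. Together with \eqref{grad}, it gives \eqref{l1} whenever $|b|\le b_0:=1/(2A^2)$.

Now let $b_0\le|b|\le1$. Put $\Sigma^2:=\sum_{|S|\ge2}(\partial_ST_b(x))^2$, and let $b^{[q]}$ be the part of $b$ that multiplies polynomials of degree $q$. The derivatives of $T_b$ of order $q$ are the coefficients of $T_{b^{[q]}}$ plus derivatives of the terms of higher degree. By Assumption 1 and \eqref{site},
\[
\sqrt{N/A}\,|b^{[q]}|\le\Sigma+C\sqrt N\sum_{q'>q}|b^{[q']}| .
\]
Downward induction on $q$ gives $\Sigma^2\ge cN|b|^2$ for every $x$.

Fix any $z\in\R^N$ and let $G=T_b+x^\top z$. By \eqref{grad} and \eqref{Ilow} with a large constant $M$, $I(H+G)\ge cN$ pointwise. Since $\Lambda(H+G)\ge-2\|\nabla G\|_1$, Theorem \ref{main} yields
\begin{equation}\label{smallball}
\p_H\big(\|\nabla T_b(X)+z\|_1\le c_1N\big)\le e^{-c_2N}.
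\end{equation}

Put $\eps=c_1/(2A+2)$, where we may assume $c_1\le1$. The set $\{b_0\le|b|\le1\}$ has an $\eps$-net of size at most $(3/\eps)^k$. By Maurey's empirical method \cite[Theorem 0.0.2]{vershynin}, the set $\{\mathbf Zu:\|u\|_1\le R\}$ is covered by $(2d+1)^{\lceil4R^2A^2/\eps^2\rceil}$ Euclidean balls of radius $\eps\sqrt N$. There are at most $e^{Cn}$ pairs $(b,z)$ of centers. Passing to the nearest pair changes the norm in \eqref{l1} by at most $(A+1)\eps N=c_1N/2$. A union bound in \eqref{smallball} proves the claim.

On this event, $g=\nabla H_{b,u}(X)$ satisfies $\|g\|_1\ge cN$ and $|g|^2+|m|^2\le CN$ throughout $\mathcal V$. By Cauchy--Schwarz, the sites with $\max(|g_i|,|m_i|)>M$ contribute at most $CN/M$ to $\|g\|_1$. For a large constant $M$, the remaining sites therefore satisfy $\sum g_i^2\ge cN$. Since $(\log\cosh)''\ge\sech^2(2M)$ on $[-2M,2M]$,
\[
\mathcal B(rb,ru)\ge cNr^2\quad\text{for all }(b,u)\in\mathcal V\text{ and }0\le r\le1 .
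\]
Thus \eqref{basic} is positive on the whole sphere of radius $C\sqrt{n/N}\le1$. By convexity, the minimum in \eqref{lasso} is attained, and only inside this sphere. This proves part (1).

\subsection{The Lower Bound}

Inscribe a cube of half-side $r/\sqrt k$ in the ball, and give it the product prior $\mu$ with $\cos^2$ marginals. Then $\mathcal J:=\int|\nabla\mu|^2/\mu=\pi^2k^2/r^2$. Let $F(\beta):=\log Z(H_{\beta,\theta})$. The Fisher information is $\nabla^2F$, and $|\nabla F|\le AN$ by \eqref{grad}. Integration by parts gives
\[
\int\operatorname{tr}(\nabla^2F)\,\mu=-\int\nabla F\cdot\nabla\mu\le AN\sqrt{\mathcal J}.
\]
By the multivariate van Trees inequality \cite{GL}, the Bayes risk is at least
\[
\frac{k^2}{\int\operatorname{tr}(\nabla^2F)\,\mu+\mathcal J}\ge\frac{k^2}{\pi ANk/r+\pi^2k^2/r^2}\ge\frac{cr^2k}{N}.
\]
This proves part (2). \qed

\section{Proof of Corollary \ref{sk}}\label{sec:6}

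\noindent\textit{Proof of} (1): For fixed $x$ and unit vectors $b\in\R^k$, $u\in\R^N$, the variable $u^\top\nabla^2T_b(x)u$ is a centered Gaussian. By Cauchy--Schwarz within each set $S$, its variance is at most $p^2/N$, as in \cite[Chapter 3]{thesis}. A union bound over $x$ and over nets for $u$ and $b$, of total size $2^N9^N5^k$, gives $\sup_{|b|=1}[T_b]\le C$. For each degree $q$, the Gaussians $\gamma_S$ form a matrix with $\binom Nq$ rows and at most $N$ columns. With high probability its least singular value is at least $\frac12\binom Nq^{1/2}$ \cite{vershynin}. This gives the lower bound in Assumption 1.

\medskip\noindent\textit{Proof of} (2): The bound on $[H]$ follows from (1). Fix a nonempty $E\subseteq[N]$. Let $H_E$ be the sum of the terms of $\beta T$ that meet $E$, and let $\langle\cdot\rangle$ denote the average over independent $x,x'\sim\p_{H-H_E}$. For signs $(\sigma_i)_{i\in E}$ and $\tau>0$, put $W:=\tau\sum_{i\in E}\sigma_i\partial_iH_E$. Jensen's inequality gives
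\[
\E_He^{W}=\frac{\langle e^{W(x)+H_E(x)}\rangle}{\langle e^{H_E(x')}\rangle}\le\big\langle e^{W(x)+H_E(x)-H_E(x')}\big\rangle .
\]
For fixed $x,x'$, the last exponent is a centered Gaussian independent of $H-H_E$, with variance at most $B^2|E|(p\tau+2)^2$. Also $m_i=\partial_iH_E+h_i$ for $i\in E$. Summing over signs, the probability in \eqref{level} has mean at most
\[
\big(2\exp\{-\tau(M-B)+B^2(p\tau+2)^2/2\}\big)^{|E|}\le N^{-3|E|},
\]
if $\tau=\sqrt{\log N}$ and $M=C\sqrt{\log N}$. By Markov's inequality, \eqref{level} fails with probability at most $\sum_{E\ne\emptyset}(4p/N^3)^{|E|}$, which tends to zero. \qed

\section{Proof of Theorem \ref{threshold}}\label{sec:7}

Put $H=\beta T$, $V(x):=|\nabla H(x)|^2$, $f(b):=\log Z(bH)$ and $F:=f(1)=F_N(\beta)$. The function $f$ is convex, with $f(0)=f'(0)=0$. We first show that, under the uniform measure $\p_0$,
\begin{equation}\label{V}
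\log\E_0e^{c_0V}\le C\|H\|_F^2\le C'F,\qquad c_0:=1/(16K^2).
\end{equation}

For the first inequality we use \cite[Theorem 5]{BLM}. Let $V$ be a function of independent variables, and let $V'_i$ be its value after resampling coordinate $i$. That theorem states that if $\sum_i\E[(V-V'_i)_+^2|X]\le aV$, then
\[
\log\E e^{\tau(V-\E V)}\le\frac{a\tau^2\,\E V}{1-a\tau}\quad\text{for }0<\tau<1/a .
\]
Here $V(x)-V(x^{(i)})\le4|(\nabla^2H\,\nabla H)_i|$, so we may take $a=8K^2$. Since $\E_0V=p\|H\|_F^2$, the first inequality follows.

For the second inequality we may assume $F\le\|H\|_F^2$. For $0\le b\le1/2$,
\[
\KL(\p_{bH}\|\p_0)\le bf'(b)\le f(2b)\le F .
\]
The Gibbs variational principle and the first inequality then give $\E_{bH}V\le C\|H\|_F^2$. Apply Lemma \ref{bern}(1) to $H-\E_{bH}H$, and then \eqref{Ilow} with true Hamiltonian $bH$, $G=H$ and $M=1$. This gives
\[
f''(b)=\operatorname{Var}_{bH}(H)\ge c\big(\|H\|_F^2-Cb^2\,\E_{bH}V\big)\ge c\|H\|_F^2/2
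\]
for $0\le b\le b_1$, where $b_1$ is a small constant. Hence $F\ge f(b_1)\ge c\|H\|_F^2$, which proves \eqref{V}.

Now $\E_He^{-H}=e^{-F}$, and $\E_He^{c_0V-H}\le e^{CF}$ by \eqref{V}. Apply Markov's inequality to both, and apply Corollary \ref{score} to $G=\pm H$ with $\tau=\sqrt{t/F}$. If $t\le cF$, then with probability at least $1-4e^{-t}$,
\[
H(X)\ge F/2,\qquad V(X)\le CH(X),\qquad|\mathcal S(H)|\le C\tau H(X).
\]
By homogeneity, $\sum_im_i\tanh m_i=pH(X)-\mathcal S(H)\ge H(X)$. The sites with $|m_i|>M$ contribute at most $V(X)/M\le H(X)/2$ to this sum, for a large constant $M$. So $\sum_{|m_i|\le M}m_i^2\ge H(X)/2$, and for $b\in[0,2]$,
\[
-\frac{d^2}{db^2}\log L(bH|X)=\sum_im_i^2\sech^2(bm_i)\ge cH(X).
\]
The first derivative at $b=1$ is $\mathcal S(H)$. The maximizer $\hat\beta_N/\beta$ therefore lies within $C\tau$ of $1$. This proves the error bound, and with it consistency above $\beta^*$.

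For the converse we argue as in \cite{BM,thesis}. If $0\le\beta_1<\beta_2<\beta^*$, then $\KL(\p_{\beta_1T}\|\p_{\beta_2T})\le F_N(\beta_2)$, which is bounded along a subsequence. So no sequence of tests separates $\beta_1$ from $\beta_2$ with vanishing errors, and no estimator is consistent at both. \qed

\appendix
\section{Technical Lemmas}

\begin{lem}\label{poly}
The following hold at every $x\in\cC_N$, with $C=C(p)$.
\begin{enumerate}
\item[(1)] Let $\Psi$ be a multilinear polynomial of degree at most $p$, with values in a finite-dimensional normed space, and suppose $\|\Psi\|\le B$ on $\cC_N$. Then $\|\sum_j\alpha_j\partial_j\Psi\|\le2p^2B$ for all $\alpha\in[-1,1]^N$. If the norm is Euclidean, then $\sum_j\|\partial_j\Psi\|^2\le4p^4B^2$.
\item[(2)] If $\deg f\le p$, then $\sum_{S\ne\emptyset}(\partial_Sf)^2\le C\max_{x'}|\nabla f(x')|^2$.
\item[(3)] If $\deg f\le p$ and $\alpha\in\R^N$, then
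\[
\Big\|\sum_j\alpha_j\nabla^2\partial_jf\Big\|\le C[f]\,\|\alpha\|_\infty,\qquad\sum_{i,j}\Big(\sum_l\alpha_l\,\partial_i\partial_j\partial_lf\Big)^2\le C[f]^2|\alpha|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By multilinearity, $\|\Psi\|\le B$ on $[-1,1]^N$. For $y=\pm\alpha$, the map $s\mapsto\Psi(x+s(y-x))$ is a polynomial of degree at most $p$, bounded by $B$ on $[0,1]$. By Markov's polynomial inequality, applied to each linear functional, its derivative at $0$ has norm at most $2p^2B$. Half the difference of the two derivatives is $\sum_j\alpha_j\partial_j\Psi(x)$. The Euclidean statement follows by squaring and averaging over random signs $\alpha$.

For (2), iterate the Euclidean statement, starting from $\Psi=\nabla f$. For (3), take $\Psi=\nabla^2f$ with the operator norm, and then $\Psi=(\nabla^2f)\alpha$ with the Euclidean norm.
\end{proof}

\begin{lem}\label{chain}
Let $f=(f_1,\dots,f_r)$, with $r\le3$ and $\|f_q\|_*\le B$ for each $q$. If $\psi:\R^r\to\R$ has first and second derivatives bounded by $B$, then $\|\psi(f)\|_*\le C(B)$.
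\end{lem}

\begin{proof}
Put $a_i:=\Delta_if$, and $b_{ij}:=\Delta_i\Delta_jf$ for $i\ne j$. Then $|\Delta_i\psi(f)|\le C|a_i|$, which bounds the gradient. By Taylor's theorem,
\[
\Delta_i\Delta_j\psi(f)=\nabla\psi(f)\cdot b_{ij}+O\big(|a_i||a_j|+(|a_i|+|a_j|)|b_{ij}|+|b_{ij}|^2\big).
\]
The first term gives a matrix of bounded norm. The matrices $(|a_i||a_j|)$ and $(|a_i||b_{ij}|)$ have bounded Frobenius norm, and $(|b_{ij}|^2)$ has bounded row sums.
\end{proof}

\end{document}
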